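\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\nonempty}{\operatorname{IsNonEmpty}}

\title{The $'$-overt metric spaces:\\ An elementary proof via the set of names}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Pauly and de Brecht that a Polish space is $'$-overt iff it is $K_\sigma$. For a suitable representation, both properties say that the set of all names is $F_\sigma$ in Cantor space. Neither Hurewicz's theorem nor a non-Borel set is needed. The proof applies to all separable metric spaces, and it is effective in both directions.
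\end{abstract}

\section{Introduction}
A space is \emph{$'$-overt} if non-emptiness of its $\Sigma^0_2$-subsets is itself a $\Sigma^0_2$-property. The notion belongs to the synthetic descriptive set theory of \name{Pauly} and \name{de Brecht} \cite{pdb}, in which topological concepts are lifted along endofunctors of the category of represented spaces. Ordinary overtness holds for every represented space once oracles are allowed. In contrast, they prove that a Polish space is $'$-overt iff it is $K_\sigma$, i.e.~a countable union of compact sets \cite[Theorem 36]{pdb}.

Their proof, the only one we know of, treats the two directions by different means. If a Polish space is not $K_\sigma$, then \name{Hurewicz}'s theorem \cite[Theorem 7.10]{kechris} provides a closed copy of Baire space inside it. Being $'$-overt would then make the set of ill-founded trees Borel, which a second classical theorem rules out. For the other direction, they decompose $'$-open sets into closed sets using effectively fiber-compact representations, settle the compact case, and pass to countable unions.

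We instead write down a representation whose graph $G \subseteq \Cantor \times X$ is closed, and consider its domain
\[ D = \{p \in \Cantor \mid \exists x \in X \ (p,x) \in G\}. \]
If the space is $'$-overt, this formula shows that $D$ is $F_\sigma$ in Cantor space. So $D$ is $K_\sigma$, and so is its continuous image $X$. This observation replaces both classical theorems. Each step can be reversed by a compactness argument, which gives the other direction. Completeness is never used, and we also obtain an effective converse that is not in \cite{pdb}: computably $'$-overt computable metric spaces are effectively $K_\sigma$.

The ingredients have precedents. The representation is a version of the proper representations of \name{Schr\"oder} \cite{schroder} and \name{Weihrauch} \cite{weihrauch-complexity}, and of the effectively fiber-compact ones used in \cite{pdb} and studied by \name{Kihara} and \name{Pauly} \cite{kihara-pauly}. Projecting $G$ imitates the proof that an overt subspace of a discrete space is open, familiar from the work of \name{Escard\'o} \cite{escardo} and \name{Taylor} \cite{taylor}. The set $D$ is used as in the classical remark that a space is $K_\sigma$ iff it is $F_\sigma$ in a compactification. Our proof that $K_\sigma$ suffices keeps the compactness idea of \cite[Lemma 37]{pdb}, but applies it directly to names. The main simplification is in the proof that $K_\sigma$ is necessary.

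The rest of this section fixes the definitions. Section \ref{sec:core} proves the two elementary facts we need, and Section \ref{sec:main} proves the theorem. No result of \cite{pdb} is assumed.

\subsection{Represented spaces}
Our notation follows \cite{pauly}; see also \cite{weihrauch}. A \emph{represented space} $\mathbf{X}$ is a set $X$ with a partial surjection $\delta :\subseteq \Cantor \to X$, and $p$ is a \emph{name} of $\delta(p)$. Names in $\Baire$ are admitted via the usual coding. A map is \emph{computable} if some machine translates names of arguments into names of values. It is \emph{continuous} if this can be done relative to some oracle. A name for an element of the space $\mathcal{C}(\mathbf{X},\mathbf{Y})$ of continuous maps consists of such a machine and its oracle. Evaluation, composition and currying are computable.

Sierpi\'nski space $\mathbb{S}$ has the point $\bot$, named by $0^\mathbb{N}$, and the point $\top$, named by all other binary sequences. We obtain the spaces $\mathcal{O}(\mathbf{X})$ of open sets and $\mathcal{A}(\mathbf{X})$ of closed sets by reading $f \in \mathcal{C}(\mathbf{X},\mathbb{S})$ as $f^{-1}(\top)$ and as $f^{-1}(\bot)$, respectively. A name of $A \in \mathcal{A}(\Cantor)$ amounts to an enumeration of cylinders whose union is the complement of $A$. Thus $A = \emptyset$ is semidecidable: by compactness, it suffices to wait until finitely many of the cylinders cover $\Cantor$.

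Let $(X,d)$ be a metric space with a dense sequence $(a_i)_{i \in \mathbb{N}}$. (We ignore the empty space, for which the theorem is trivial.) In the \emph{Cauchy representation}, $(i_k)_{k \in \mathbb{N}}$ names $x$ iff $d(x,a_{i_k}) \leq 2^{-k}$ for all $k$. We have a \emph{computable metric space} if the reals $d(a_i,a_j)$ are uniformly computable. Every separable metric space is one relative to some oracle.

In the space $\mathcal{K}(\mathbf{X})$, a compact set $K \subseteq X$ is given by a procedure semideciding $K \subseteq V$ for $V \in \mathcal{O}(\mathbf{X})$. As in \cite[Definition 14]{pauly-local}, $\mathbf{X}$ is \emph{effectively $K_\sigma$} if it is the union of a computable sequence in $\mathcal{K}(\mathbf{X})$. A subset of $\Cantor$ is \emph{effectively $F_\sigma$} if it is the union of a computable sequence in $\mathcal{A}(\Cantor)$.

\subsection{The jump}
Let $\lim(q)(n) = \lim_{i \to \infty} q(\langle n,i\rangle)$. The \emph{jump} $\mathbb{S}'$ has the same points as $\mathbb{S}$, and $q$ names a point in $\mathbb{S}'$ iff $\lim(q)$ exists and names that point in $\mathbb{S}$. The space of \emph{$'$-open sets} is $\mathcal{O}'(\mathbf{X}) = \mathcal{C}(\mathbf{X},\mathbb{S}')$, where $f$ is read as $f^{-1}(\top)$.

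\begin{definition}
We call $\mathbf{X}$ \emph{(computably) $'$-overt} if the map $\nonempty : \mathcal{O}'(\mathbf{X}) \to \mathbb{S}'$, which sends exactly the non-empty sets to $\top$, is continuous (computable).
\end{definition}

In \cite{pdb}, one term serves for both notions. We separate them as \name{de Brecht} and \name{Pauly} do in \cite{noetherian}, and prove the theorem for both. Proposition \ref{prop:example} shows that the distinction is needed.

\section{Core ingredients}
\label{sec:core}

\subsection{Closed sets and $'$-open sets}
We begin by unfolding the definition of $\mathbb{S}'$. The second item below is also the opening step in the proof of \cite[Proposition 25]{pdb}.

\begin{proposition}
\label{prop:jump}
Let $\mathbf{Y} = (Y,\delta)$ be a represented space, with $\delta :\subseteq \Cantor \to Y$.
\begin{enumerate}
\item From $(s_n)_{n \in \mathbb{N}} \in \mathcal{C}(\mathbb{N},\mathbb{S})$ we can compute the truth value of $\exists n \ s_n = \bot$ in $\mathbb{S}'$. In particular, $\id : \mathcal{A}(\mathbf{Y}) \to \mathcal{O}'(\mathbf{Y})$ is computable.
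\item From a name of $U \in \mathcal{O}'(\mathbf{Y})$ we can compute a sequence $(A_j)_{j \in \mathbb{N}}$ in $\mathcal{A}(\Cantor)$ with $\delta^{-1}(U) = \dom(\delta) \cap \bigcup_{j} A_j$.
\end{enumerate}
\begin{proof}
\begin{enumerate}
\item Let $q(\langle n,i\rangle)$ be $1$ if the name of $s_n$ starts with $0^i$, and $0$ otherwise. Then $\lim(q)$ exists, and $\lim(q)(n) = 1$ iff $s_n = \bot$. For the second claim, use constant sequences.
\item The name of $U$ provides an oracle machine, which we may run on any $p \in \Cantor$. Let $A_{\langle n,k\rangle}$ be the set of those $p$ on which it never writes a value other than $1$ at a position $\langle n,i\rangle$ with $i \geq k$. Non-membership is uniformly semidecidable. If $p \in \dom(\delta)$, the machine writes a complete $\mathbb{S}'$-name $q$. Then $\delta(p) \in U$ iff $\exists n \, \exists k \, \forall i \geq k \ q(\langle n,i\rangle) = 1$, i.e.~iff $p$ lies in some $A_{\langle n,k\rangle}$. \qedhere
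\end{enumerate}
\end{proof}
\end{proposition}

\subsection{A representation with closed graph}
Fix a separable metric space $\mathbf{X}$ with dense sequence $(a_i)_{i \in \mathbb{N}}$. Let $G \subseteq \Cantor \times X$ consist of the pairs $(p,x)$ such that for all $i,k \in \mathbb{N}$:
\[ p(\langle i,k\rangle) = 1 \ \Rightarrow \ d(x,a_i) \leq 2^{-k}, \qquad\quad p(\langle i,k\rangle) = 0 \ \Rightarrow \ d(x,a_i) \geq 2^{-k-1}. \]
A failure of these conditions is witnessed by one bit of $p$ and one strict inequality, so $G$ is closed. If $\mathbf{X}$ is a computable metric space, failure is semidecidable. By currying, we can then compute the section $G_p = \{x \mid (p,x) \in G\} \in \mathcal{A}(\mathbf{X})$ from any $p \in \Cantor$.

\begin{proposition}
\label{prop:graph}
$G$ is the graph of a continuous surjection $\rho : D \to X$, where $D \subseteq \Cantor$. If $\mathbf{X}$ is a computable metric space, then $\rho$-names and Cauchy names can be computed from one another.
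\begin{proof}
Let $(p,x) \in G$. For each $k$ there is an $i$ with $d(x,a_i) < 2^{-k-1}$, which forces $p(\langle i,k\rangle) = 1$. Let $i_k$ be the least $i$ with $p(\langle i,k\rangle) = 1$. Then $(i_k)_{k \in \mathbb{N}}$ is a Cauchy name of $x$, computed from $p$ alone. So $x$ is determined by $p$ and depends continuously on it.

Conversely, let $x \in X$. For all $i,k$, at least one of $d(x,a_i) < 2^{-k}$ and $d(x,a_i) > 2^{-k-1}$ holds. Select one that does, and set $p(\langle i,k\rangle)$ to $1$ or $0$, respectively. Then $(p,x) \in G$. In a computable metric space, we make the selection from a Cauchy name of $x$ by testing both inequalities in parallel.
\end{proof}
\end{proposition}

We may therefore use $\rho$ as the representation of $\mathbf{X}$, and do so from now on.

\section{$'$-overtness and the $K_\sigma$-property}
\label{sec:main}

\subsection{The characterization}

\begin{theorem}
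\label{theo:main}
A separable metric space, and in particular a Polish space, is $'$-overt iff it is $K_\sigma$. A computable metric space is computably $'$-overt iff it is effectively $K_\sigma$.
\begin{proof}
Combine Lemmas \ref{lemma:overt} and \ref{lemma:ksigma}.
\end{proof}
\end{theorem}

In both lemmas, the version in parentheses is for computable metric spaces.

\begin{lemma}
\label{lemma:overt}
$\mathbf{X}$ is (computably) $'$-overt iff $D$ is (effectively) $F_\sigma$ in $\Cantor$.
\begin{proof}
We prove the effective version. The other is its relativization, since the metric, any continuous map and any sequence of closed subsets of $\Cantor$ are computable relative to some oracle.
\begin{description}
\item[$\Rightarrow$] By Proposition \ref{prop:jump} (1), we can compute $G_p \in \mathcal{O}'(\mathbf{X})$ from $p$. Hence $p \mapsto \nonempty(G_p) : \Cantor \to \mathbb{S}'$ is computable. This is the characteristic function of $D$. Now apply Proposition \ref{prop:jump} (2) with $\mathbf{Y} = (\Cantor,\id)$.

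\item[$\Leftarrow$] Let $D = \bigcup_m C_m$ for a computable sequence in $\mathcal{A}(\Cantor)$. Given $U \in \mathcal{O}'(\mathbf{X})$, Proposition \ref{prop:jump} (2) yields closed sets $A_j$ with $\rho^{-1}(U) = \bigcup_{m,j} (C_m \cap A_j)$. Emptiness of closed subsets of $\Cantor$ is semidecidable, so we can compute the truth value $s_{\langle m,j\rangle} \in \mathbb{S}$ of $C_m \cap A_j = \emptyset$. As $U \neq \emptyset$ iff some $s_{\langle m,j\rangle}$ is $\bot$, Proposition \ref{prop:jump} (1) gives $\nonempty(U) \in \mathbb{S}'$. \qedhere
\end{description}
\end{proof}
\end{lemma}

\begin{lemma}
\label{lemma:ksigma}
$\mathbf{X}$ is (effectively) $K_\sigma$ iff $D$ is (effectively) $F_\sigma$ in $\Cantor$.
\begin{proof}
\begin{description}
\item[$\Rightarrow$] If $X = \bigcup_m K_m$ with $K_m$ compact, then $D = \bigcup_m \rho^{-1}(K_m)$. Each $\rho^{-1}(K_m)$ is closed in $\Cantor$, being the projection of the closed set $G \cap (\Cantor \times K_m)$ along a compact factor.

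For the effective version, note that $p \in \Cantor$ lies outside $\rho^{-1}(K_m)$ iff $K_m \subseteq X \setminus G_p$. This is semidecidable in $p$ and $m$ by the definition of $\mathcal{K}(\mathbf{X})$.

\item[$\Leftarrow$] If $D = \bigcup_m C_m$ with $C_m$ closed in $\Cantor$, then $X = \bigcup_m \rho(C_m)$. Each $\rho(C_m)$ is compact, being a continuous image of a compact set.

For the effective version, let $V \in \mathcal{O}(\mathbf{X})$ be given. Compute the set $B \in \mathcal{A}(\Cantor)$ of inputs on which the machine for $V$ never writes a $1$. Since $C_m \subseteq D$, we have $\rho(C_m) \subseteq V$ iff $C_m \cap B = \emptyset$, which is semidecidable. \qedhere
\end{description}
\end{proof}
\end{lemma}

This completes the proof of Theorem \ref{theo:main}. The next two subsections are supplements to it.

\subsection{A non-uniform variant}
We applied $'$-overtness only to the sections of one closed set. Hence the uniformity in its definition can be dropped. The result is an $F_\sigma$-analogue of the Kuratowski--Mr\'owka characterization of compactness by closed projections.

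\begin{corollary}
The following are equivalent for a separable metric space $\mathbf{X}$:
\begin{enumerate}
\item $\mathbf{X}$ is $'$-overt.
\item Every closed subset of $\Cantor \times X$ projects to an $F_\sigma$-subset of $\Cantor$.
\end{enumerate}
\begin{proof}
\begin{description}
\item[$1. \Rightarrow 2.$] By Theorem \ref{theo:main} the space is $K_\sigma$, and projections along compact factors preserve closed sets.
\item[$2. \Rightarrow 1.$] The projection of $G$ is $D$, so Lemma \ref{lemma:overt} applies. \qedhere
\end{description}
\end{proof}
\end{corollary}

\subsection{The r\^ole of the oracle}
The two statements of Theorem \ref{theo:main} cannot be mixed: even for complete computable metric spaces, being $K_\sigma$ does not imply being computably $'$-overt. The example uses the standard coding of the halting problem by the unique path of a computable tree.

\begin{proposition}
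\label{prop:example}
There is a countable complete computable metric space that is not computably $'$-overt.
\begin{proof}
Let $h(e) = t+1$ if the $e$-th Turing machine halts after exactly $t$ steps, and $h(e) = 0$ if it never halts. Let $T$ consist of those $w \in \mathbb{N}^*$ such that for all $e < |w|$:
\begin{itemize}
\item if $w(e) = t+1$, then machine $e$ halts after exactly $t$ steps;
\item if $w(e) = 0$, then machine $e$ does not halt within $|w|$ steps.
\end{itemize}
Then $T$ is a decidable tree whose only infinite path is $h$. The closure $\mathbf{X}$ of $\{w0^\mathbb{N} \mid w \in T\}$ in $\Baire$ is a complete computable metric space containing $h$. If $g \in X$, then every prefix of $g$ ending in a non-zero entry belongs to $T$. So $g$ is eventually zero or equal to $h$, and $X$ is countable.

If $\mathbf{X}$ were computably $'$-overt, then by Theorem \ref{theo:main} some computable $K \in \mathcal{K}(\mathbf{X})$ would contain $h$. Given $e$, we could search for some $b$ with $K \subseteq \{g \in X \mid g(e) < b\}$, which exists by compactness. This would bound $h$ computably, and so decide the halting problem.
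\end{proof}
\end{proposition}

\section{Concluding remarks}
The proof works because, in Cantor space, being $\Sigma^0_2$ and being $K_\sigma$ are the same thing. It is therefore specific to the first jump. The heavier argument of \name{Pauly} and \name{de Brecht} gives information beyond their theorem which ours does not: in a Polish space that is not $K_\sigma$, non-emptiness of closed sets is not even Borel.

The first step of our argument is available for any computable endofunctor $e$ that preserves underlying sets and makes $\neg : \mathbb{S} \to e\mathbb{S}$ continuous. If $\mathbf{X}$ is $e$-overt, then $D$ is $e$-open. It would be interesting to know for which $e$ the converse holds for all separable metric spaces, as it does for the jump.

\begin{thebibliography}{99}

\bibitem{noetherian}
M.~de Brecht \& A.~Pauly (2017): \emph{Noetherian Quasi-Polish spaces}. In: CSL 2017, LIPIcs 82, pp.~16:1--16:17. arXiv:1607.07291.

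\bibitem{escardo}
M.~Escard\'o (2004): \emph{Synthetic topology of data types and classical spaces}. Electronic Notes in Theoretical Computer Science 87.

\bibitem{kechris}
A.~S.~Kechris (1995): \emph{Classical Descriptive Set Theory}. Graduate Texts in Mathematics 156, Springer.

\bibitem{kihara-pauly}
T.~Kihara \& A.~Pauly (2014): \emph{Point degree spectra of represented spaces}. arXiv:1405.6866.

\bibitem{pauly}
A.~Pauly (2016): \emph{On the topological aspects of the theory of represented spaces}. Computability 5(2), pp.~159--180. arXiv:1204.3763.

\bibitem{pauly-local}
A.~Pauly (2019): \emph{Effective local compactness and the hyperspace of located sets}. arXiv:1903.05490.

\bibitem{pdb}
A.~Pauly \& M.~de Brecht (2013): \emph{Towards Synthetic Descriptive Set Theory: An instantiation with represented spaces}. arXiv:1307.1850.

\bibitem{schroder}
M.~Schr\"oder (2004): \emph{Spaces allowing Type-2 complexity theory revisited}. Mathematical Logic Quarterly 50, pp.~443--459.

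\bibitem{taylor}
P.~Taylor (2010): \emph{A lambda calculus for real analysis}. Journal of Logic and Analysis 2(5), pp.~1--115.

\bibitem{weihrauch}
K.~Weihrauch (2000): \emph{Computable Analysis}. Springer.

\bibitem{weihrauch-complexity}
K.~Weihrauch (2003): \emph{Computational complexity on computable metric spaces}. Mathematical Logic Quarterly 49, pp.~3--21.

\end{thebibliography}
\end{document}
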